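\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[Dimension of intersections with Cantor sets]{The Hausdorff dimension of the intersection of a Cantor dust with the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_\lambda\subset[0,1]$ be the central Cantor set with ratio $\lambda\in(0,1/2)$, and let $\mathbb S$ be the unit circle. We prove that
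\[
\dim_H\big(\mathbb S\cap(K_\lambda\times K_\lambda)\big)=\frac{2\log 2}{\log(1/\lambda)}-1
\]
for every $\lambda$ in a neighbourhood of $1/3$, for every $\lambda\in[0.357,1/2)$, and for almost every $\lambda\in((9-\sqrt{17})/16,1/2)$. For the middle-third Cantor set this confirms the value conjectured by Jiang, Kong, Li and Wang. The same formula is obtained for other curved arcs, and for all lines through the open unit square in certain directions. The lower bound is deduced from Shmerkin's upper bound for self-similar measures, applied to a measure which gives extra weight to the positions where the intersection branches too slowly.
\end{abstract}
\maketitle

\section{Introduction}
A curve is expected to meet a planar fractal of dimension $D>1$, if at all, in a set of dimension $D-1$. Marstrand \cite{Marstrand} made this precise for typical lines. His theorem gives no information about one prescribed curve, and Yu \cite{Yu} pointed out that for a missing digits set it is already hard to decide whether the intersection with a circle is infinite.

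For $\lambda\in(0,1/2)$ let $K_\lambda$ be the attractor of the maps $f_0(x)=\lambda x$ and $f_1(x)=\lambda x+1-\lambda$, so that $C=K_{1/3}$ is the middle-third Cantor set. Write $\mathbb S=\{(x,y):x^2+y^2=1\}$ and
\[
\K_\lambda=K_\lambda\times K_\lambda,\qquad E_\lambda=\mathbb S\cap\K_\lambda,\qquad
s_\lambda=\dim_H\K_\lambda-1=\frac{2\log2}{\log(1/\lambda)}-1 .
\]
Jiang, Kong, Li and Wang \cite{JKLW} proved that $E_\lambda=\{(0,1),(1,0)\}$ for $\lambda\le2-\sqrt3$, that $E_\lambda$ has further points for $\lambda\ge0.330384$, and that it has the cardinality of the continuum for $\lambda\ge0.407493$. In \cite[Question 5.1]{JKLW} they asked whether $E_{1/3}$ is infinite, and they predicted a positive answer to the following question.

\begin{question}\label{q:main}
Is the Hausdorff dimension of $\mathbb S\cap(C\times C)$ equal to $2\log2/\log3-1$?
\end{question}

There has been considerable progress since then. Jiang and Xie (see the account in \cite{LSW}), and independently Li, Shen and Wu \cite{LSW}, showed that $E_\lambda$ is infinite for $\lambda>\lambda_\infty\approx0.305854$. It is also proved in \cite{LSW} that $E_\lambda$ has the cardinality of the continuum for $\lambda>(\sqrt3-1)/2\approx0.366025$, that $\dim_HE_\lambda>0$ for $\lambda>\sqrt2-1$, and that $\dim_HE_\lambda\to1$ as $\lambda\to1/2$. The closest work to ours is that of Jiang, Li and Xi \cite{JLX}. They obtained positive dimension on an open interval containing $[(\sqrt3-1)/2,1/2)$, and the estimates
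\[
0.119\approx\frac{\log(57/50)}{\log3}\le\dim_HE_{1/3}\le s_{1/3}\approx0.262 .
\]
For the curves $x^\kappa+y^\kappa=1$ with $\kappa>1$ irrational they found the dimension $s_\lambda$ for almost every $\lambda\in(\sqrt3/4,1/2)$, but they left Question \ref{q:main} open.

Our main result answers Question \ref{q:main} and determines the dimension for most of the other parameters above. Put
\[
\lambda_0=\frac{9-\sqrt{17}}{16}\approx0.304806 .
\]

\begin{theorem}\label{thm:circle}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item We have $\dim_HE_\lambda=s_\lambda$ for every $\lambda$ in some neighbourhood of $1/3$. In particular,
\[
\dim_H\big(\mathbb S\cap(C\times C)\big)=\frac{2\log2}{\log3}-1 .
\]
\item We have $\dim_HE_\lambda=s_\lambda$ for every $\lambda\in[0.357,1/2)$.
\item The set $E_\lambda$ is infinite for every $\lambda\in(\lambda_0,1/2)$, and $\dim_HE_\lambda=s_\lambda$ for Lebesgue almost every $\lambda\in(\lambda_0,1/2)$.
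\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(a)}]
\item To our knowledge, the equality $\dim_HE_\lambda=s_\lambda$ was not known for any $\lambda\in(1/4,1/2)$. The new part is the lower bound. We include a short proof of the upper bound, for which we claim no novelty (see \cite{JLX}).
\item The formula does not hold on the whole of $(2-\sqrt3,1/2)$. As reported in \cite{LSW}, Jiang and Xie found intervals accumulating at $2-\sqrt3$ from above on which $E_\lambda$ has only two points.
\item We do not prove the formula for every $\lambda$ between $1/3$ and $0.357$; see Section \ref{sec:questions}.
\end{enumerate}
\end{remark}

The method is not specific to the circle. Write $\Gamma_h$ for the graph of a function $h$, and let
\[
\mathcal J_\lambda=\Big\{t\in(0,1):\ 1-\lambda<t<\frac{\lambda}{1-\lambda-\lambda^2}\Big\}.
\]
This interval is nonempty when $\lambda^3-3\lambda+1<0$, in particular for $0.348\le\lambda<1/2$.

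\begin{theorem}\label{thm:curve}
Let $1/4<\lambda<1/2$.
\begin{enumerate}[{\rm(i)}]
\item Let $h\in C^2[0,1]$ satisfy $h'(x)\in\mathcal J_\lambda$ and $h''(x)\ne0$ for all $x$. If $\Gamma_h$ meets $(0,1)^2$, then $\dim_H(\Gamma_h\cap\K_\lambda)=s_\lambda$.
\item For all $t\in\mathcal J_\lambda$ outside a set of Hausdorff dimension zero, \emph{every} line of slope $t$ which meets $(0,1)^2$ intersects $\K_\lambda$ in a set of Hausdorff dimension $s_\lambda$.
\end{enumerate}
\end{theorem}

Here is the idea behind the lower bounds. In a small basic square the curve is almost a line. For most positions of this line, the number of subsquares it meets $L$ levels further down is close to the expected value $(4\lambda)^L$. The difficulty is that a prescribed curve might keep returning to the few remaining positions. We construct a self-similar measure which gives these positions a very large weight. Frequent returns would then put more mass near the curve than a theorem of Shmerkin \cite{Shmerkin} allows. Shmerkin's theorem was applied to auxiliary Bernoulli measures on long words, for another purpose, by Jordan and Rapaport \cite{JR}. We also use recurrent compact sets in the spirit of Moreira and Yoccoz \cite{MY}. At $\lambda=1/3$ the initial branching that our argument needs is due to Jiang, Li and Xi \cite{JLX}, and we reprove it in the form required.

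Section \ref{sec:straight} contains the dimension estimates for curves close to a line. Theorem \ref{thm:curve} is deduced in Section \ref{sec:curve}, and Theorem \ref{thm:circle} in Section \ref{sec:circle}. Section \ref{sec:questions} collects some open problems. We write $\Leb$ for Lebesgue measure, $\#A$ for the cardinality of $A$, and $\|\cdot\|$ for the supremum norm on $[0,1]$.

\section{Intersection with an almost straight curve}\label{sec:straight}

From now on $1/4<\lambda<1/2$, and slopes $t$ belong to $(0,1)$. Let $\Sigma=\{0,1\}^2$. We regard a word $w\in\Sigma^n$ as a pair $(\mathbf a,\mathbf b)$ of binary words of length $|w|=n$, and put
\[
f_{\mathbf a}=f_{a_1}\circ\cdots\circ f_{a_n},\qquad\varphi_w(x,y)=(f_{\mathbf a}(x),f_{\mathbf b}(y)),\qquad Q_w=\varphi_w([0,1]^2).
\]
Each $P\in\K_\lambda$ has a unique \emph{coding} $\omega\in\Sigma^\N$, determined by $P\in Q_{\omega|n}$ for all $n$, where $\omega|n=\omega_1\ldots\omega_n$.

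The lines of slope $t$ are the level sets of
\[
\pi_t(x,y)=\frac{(2y-1)-t(2x-1)}{1-\lambda}.
\]
To a letter $i=(a,b)$ we attach the \emph{digit} $d_i=(2b-1)-t(2a-1)$. The letters $(1,0),(0,0),(1,1),(0,1)$ have the digits $-\beta<-\alpha<\alpha<\beta$, where
\[
\alpha=1-t,\qquad\beta=1+t .
\]
If $P$ has coding $\omega$, then $\pi_t(P)=\sum_{j\ge1}d_{\omega_j}\lambda^{j-1}$. Also $\pi_t([0,1]^2)=[-R,R]$, where $R=\beta/(1-\lambda)<4$. Define
\[
T_iz=\frac{z-d_i}{\lambda},\qquad T_{i_1\ldots i_n}=T_{i_n}\circ\cdots\circ T_{i_1},
\]
so that $\pi_t\circ\varphi_w^{-1}=T_w\circ\pi_t$.

For $h\in C^1[0,1]$ and $w=(\mathbf a,\mathbf b)$, let
\[
h_w=f_{\mathbf b}^{-1}\circ h\circ f_{\mathbf a}\in C^1[0,1],\qquad z(h)=\frac{2h(1/2)-1}{1-\lambda}.
\]
Thus $h_w$ describes the curve as seen from the square $Q_w$, and $z(h_w)$ records its position there. We have $h_w'=h'\circ f_{\mathbf a}$ and $(h_w)_{w'}=h_{ww'}$. Since $z(h)=\pi_t(1/2,h(1/2))$, the mean value theorem gives
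\begin{equation}\label{eq:point}
|\pi_t(P)-z(h)|\le2\|h'-t\|\qquad\text{for all }P\in\Gamma_h.
\end{equation}
Taking $P=\varphi_w(1/2,h_w(1/2))$ and applying $T_w$, we get
\begin{equation}\label{eq:error}
|z(h_w)-T_wz(h)|\le2\lambda^{-|w|}\|h'-t\| .
\end{equation}

We rely on two known theorems. A finite family of maps $\psi_j(x)=\delta x+a_j$, with $0<\delta<1$, will be called \emph{exponentially separated} if there is $\kappa>0$ such that, for all large $n$, the points $\psi_{j_1}\circ\cdots\circ\psi_{j_n}(0)$ belonging to distinct words are at least $\kappa^n$ apart.

\begin{theorem}[Shmerkin {\cite[Theorem 6.2 and Lemma 1.7]{Shmerkin}}]\label{thm:S}
Let $\nu$ be the self-similar measure of an exponentially separated family $\{\delta x+a_j\}$ with probability weights $p_j\le\delta$. Then for every $\gamma\in(0,1)$ there is $c>0$ such that $\nu(J)\le c\Leb(J)^\gamma$ for all intervals $J$.
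\end{theorem}

Indeed, the first of the cited results says that for $q>1$ the $L^q$ dimension of $\nu$ is $\min\{1,\log(\sum_jp_j^q)/((q-1)\log\delta)\}$, which equals $1$ when all $p_j\le\delta$. The second turns this into the stated bound.

Let $\nu_t$ be the law of $\sum_{j\ge1}d_{\omega_j}\lambda^{j-1}$, where the letters $\omega_j$ are independent and uniformly distributed. It is the convolution of a Cantor measure of dimension $\log2/\log(1/\lambda)>1/2$ with a copy of itself scaled by $t$.

\begin{theorem}[Shmerkin and Solomyak {\cite[Theorem D]{SS}}]\label{thm:SS}
For each $\lambda\in(1/4,1/2)$, the measure $\nu_t$ is absolutely continuous for all $t$ outside a set of Hausdorff dimension zero.
\end{theorem}

Let $\NN_\lambda$ be the set of $t\in(0,1)$ for which $\nu_t$ is not absolutely continuous or $\{T_i^{-1}\}_{i\in\Sigma}$ is not exponentially separated.

\begin{lemma}\label{lem:null}
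We have $\dim_H\NN_\lambda=0$.
\end{lemma}
\begin{proof}
For distinct $w,w'\in\Sigma^n$ we have $T_w^{-1}(0)-T_{w'}^{-1}(0)=b-ta$. Here $a$ and $b$ do not depend on $t$, they are not both zero, and each is either zero or of modulus at least $(1-2\lambda)\lambda^n$. Let $0<\kappa<\lambda$. For large $n$, the set of $t$ for which one of these differences has modulus less than $\kappa^n$ is covered by $16^n$ intervals of length $2(\kappa/\lambda)^n/(1-2\lambda)$. So the set of $t$ for which this happens infinitely often has dimension at most $\log16/\log(\lambda/\kappa)$. Let $\kappa\to0$ and use Theorem \ref{thm:SS}.
\end{proof}

The next lemma transfers Theorem \ref{thm:S} from lines to curves.

\begin{lemma}\label{lem:tube}
Let $t\notin\NN_\lambda$, $L\in\N$ and $\delta=\lambda^L$. Let $(p_w)_{w\in\Sigma^L}$ be a probability vector with $p_w\le\delta$ for all $w$. Then there are $\theta,c_1>0$ such that, whenever $\|h'-t\|\le\theta$ and $n\in\N$,
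\[
\sum p_{w_1}\cdots p_{w_n}\le c_1(2\delta)^n,
\]
where the sum is over all $w_1,\ldots,w_n\in\Sigma^L$ with $|z(h_{w_1\ldots w_j})|\le4$ for $1\le j\le n$.
\end{lemma}
\begin{proof}
The family $\{T_w^{-1}:p_w>0\}$ is exponentially separated, and its self-similar measure $\nu$ with weights $p_w$ is carried by $[-4,4]$. Apply Theorem \ref{thm:S} with $\gamma$ so close to $1$ that $\delta^\gamma<2\delta$. We find $\ell\in\N$ such that every interval of length $20\delta^\ell$ has $\nu$-measure at most $(2\delta)^\ell$. Put $\theta=\delta^\ell$.

Suppose that $w=w_1\ldots w_\ell$ and $|z(h_w)|\le4$. Then $|T_wz(h)|\le6$ by \eqref{eq:error}, so $T_w^{-1}([-4,4])$ lies within distance $10\delta^\ell$ of $z(h)$. By the self-similarity of $\nu$, the sum for $n=\ell$ is at most $(2\delta)^\ell$. Each $h_w$ again satisfies $\|h_w'-t\|\le\theta$, so by induction the sum is at most $(2\delta)^n$ whenever $\ell$ divides $n$. The sum is non-increasing in $n$, and hence we may take $c_1=(2\delta)^{-\ell}$.
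\end{proof}

\begin{proposition}\label{prop:upper}
Let $h$ be a $C^1$ function on a relatively open subinterval of $[0,1]$, with $0<h'<1$. If $\{x:h'(x)\in\NN_\lambda\}$ is empty or has Hausdorff dimension zero, then $\dim_H(\Gamma_h\cap\K_\lambda)\le s_\lambda$. In particular, $\dim_HE_\lambda\le s_\lambda$.
\end{proposition}
\begin{proof}
Fix $L$, and let $P\in\Gamma_h\cap\K_\lambda$ be a point at which the slope $t$ is not in $\NN_\lambda$. Apply Lemma \ref{lem:tube} with all weights equal to $4^{-L}$, and choose $Q_w\ni P$ so small that $h_w$ is defined and $\|h_w'-t\|\le\theta$. If $\Gamma_h$ meets $Q_{ww'}$, then $|z(h_{ww'})|\le4$, because $|h'|<1$. So $\Gamma_h$ meets at most $c_1(2(4\lambda)^L)^n$ of the squares $Q_{ww'}$ with $|w'|=nL$, and
\[
\dim_H(\Gamma_h\cap\K_\lambda\cap Q_w)\le s_\lambda+\frac{\log2}{L\log(1/\lambda)} .
\]
There are only countably many squares $Q_w$, and the points with slope in $\NN_\lambda$ contribute dimension zero. Letting $L\to\infty$ proves the first assertion. For the second, use Lemma \ref{lem:null}, the function $h(x)=1-\sqrt{1-x^2}$ on $(0,1/\sqrt2)$, and the symmetries of $\K_\lambda$.
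\end{proof}

We turn to lower bounds. The first notion below is a simple form of the recurrent compact sets of \cite{MY}. The second corresponds to the strict returns of \cite{JLX}.

\begin{definition}\label{def:B}
A nonempty compact set $B\subset\R$ is \emph{recurrent} for $(\lambda,t)$ if there is $m\in\N$ such that every $z\in B$ satisfies $T_wz\in\inte B$ for at least one $w\in\Sigma^m$. It is \emph{branching} if the same holds with at least two words $w\in\Sigma^m$.
\end{definition}

Let $B$ be recurrent. Every point of $B$ has a bounded orbit under some sequence of the maps $T_i$, so $B\subset\pi_t(\K_\lambda)\subset[-4,4]$. Put $B_r=\{z:[z-r,z+r]\subset B\}$. By compactness we can fix $\eta\in(0,1)$ such that $\Leb(B_{2\eta})>0$ and the word, or the two words, in Definition \ref{def:B} can always be chosen with $T_wz\in B_{2\eta}$. In particular, both properties persist under small changes of $(\lambda,t)$.

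For $L\in m\N$ define
\[
n_L(z)=\#\{w\in\Sigma^L:T_wz\in B_{2\eta}\}.
\]
Then $n_L\ge1$ on $B$, and $n_L\ge2^{L/m}$ on $B$ if $B$ is branching. By prolonging words we also see that
\begin{equation}\label{eq:monotone}
\#\{w\in\Sigma^n:T_wz\in B\}\le n_L(z)\qquad\text{for }n\in m\N,\ n<L .
\end{equation}

\begin{lemma}\label{lem:typical}
Let $B$ be recurrent for $(\lambda,t)$, and let $L\to\infty$ in $m\N$.
\begin{enumerate}[{\rm(i)}]
\item We have $\Leb\{z\in B:n_L(z)<2\}\to0$.
\item If $t\notin\NN_\lambda$, then $\Leb\{z\in B:n_L(z)<(4\lambda)^L/L\}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use a standard zero--one law (compare \cite{MS}). Suppose that $G\subset[-4,4]$ has positive measure, and that $T_w^{-1}G\subset G$ up to a null set whenever $m$ divides $|w|$. Each point of $B$ lies in arbitrarily short intervals $T_w^{-1}([-4,4])$, in which $G$ has relative measure at least $\Leb(G)/8$. So $\Leb(B\setminus G)=0$ by the Lebesgue density theorem.

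(i) The function $n_L$ vanishes outside $[-4,4]$, and its integral $(4\lambda)^L\Leb(B_{2\eta})$ tends to infinity. Hence $G=\bigcup_L\{n_L\ge2\}$ has positive measure, and the zero--one law applies to it. The union is increasing by \eqref{eq:monotone}, which proves (i).

(ii) Let $\phi$ be the density of $\nu_t$. Since $\phi=(4\lambda)^{-n}\sum_{w\in\Sigma^n}\phi\circ T_w$ almost everywhere, the zero--one law shows that $\phi>0$ almost everywhere on $B$. So it suffices to prove $\nu_t(Z_L)\to0$, where $Z_L$ is the set in (ii). Choose $c_2$ such that $B'=B\cap\{\phi\le c_2\}$ has positive $\nu_t$-measure.

Let $\omega$ have independent uniform letters, and put $\zeta_n=\sum_{j\ge1}d_{\omega_{n+j}}\lambda^{j-1}$. Then $\zeta_n=T_{\omega|n}\zeta_0$ has law $\nu_t$ and is independent of $\omega|n$. For $n\in m\N$ with $n<L$, inequality \eqref{eq:monotone} gives
\begin{align*}
\mathbf P(\zeta_0\in Z_L,\ \zeta_n\in B')&=4^{-n}\sum_{w\in\Sigma^n}\nu_t(B'\cap T_wZ_L)\\
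&\le\frac{c_2}{(4\lambda)^n}\int_{Z_L}\#\{w\in\Sigma^n:T_wz\in B\}\,dz\le\frac{8c_2(4\lambda)^{L-n}}{L}.
\end{align*}
Summing over $n=L-m,\ldots,L-jm$ for a fixed $j$, and using stationarity, we obtain
\[
\limsup_{L\to\infty}\nu_t(Z_L)\le\mathbf P(\zeta_m\notin B',\ \zeta_{2m}\notin B',\ldots,\zeta_{jm}\notin B').
\]
The right side tends to $0$ as $j\to\infty$, because the $m$-th power of the Bernoulli shift is ergodic.
\end{proof}

We now construct a random point of the intersection. Let $B$ be recurrent for $(\lambda,t)$, with $m$ and $\eta$ as above. Take $\ep\in(0,1)$, $L\in m\N$ and a real number $N\ge2$, and put
\[
M=(80/\eta)^{1/\ep},\qquad\delta=\lambda^L .
\]
It is important that $M$ does not depend on $L$. A \emph{cell} is an interval $[j\eta\delta,(j+1)\eta\delta)$, $j\in\mathbb Z$, which meets $B$. The number of cells lies between $1/\delta$ and $10/(\eta\delta)$. For a cell $I$ let
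\[
W(I)=\{w\in\Sigma^L:T_wI\subset B_\eta\}.
\]
The interval $T_wI$ has length $\eta$. Hence $\#W(I)\ge n_L(z)$ for all $z\in I$, so that $W(I)\neq\emptyset$. For the same reason each word belongs to $W(I)$ for at most $8/\eta$ cells $I$.

Call a cell $I$ \emph{poor} if $\#W(I)<N$. Put $\chi(I)=M$ if $I$ is poor and $\chi(I)=1$ otherwise, and let $A=\sum_I\chi(I)$. Suppose that
\begin{equation}\label{eq:N}
N=2,\qquad\text{or}\qquad t\notin\NN_\lambda\ \text{ and }\ N=(4\lambda)^L/L .
\end{equation}
As $B$ is compact, the measure of the part of the cells outside $B$ tends to $0$ when $L\to\infty$. By Lemma \ref{lem:typical}, the total length of the poor cells is therefore at most $10/M$ for large $L$. Consequently, under \eqref{eq:N},
\begin{equation}\label{eq:A}
\frac1\delta\le A\le\frac{20}{\eta\delta}\qquad\text{for all large }L\in m\N .
\end{equation}

Once $L$ is fixed, we may perturb both the line and the ratio. Let
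\begin{equation}\label{eq:close}
|\lambda'-\lambda|\le\theta,\qquad\|h'-t\|\le\theta,\qquad z(h)\in B.
\end{equation}
Here $z(h)$ and the functions $h_w$ are formed with the ratio $\lambda'$, while the cells and the sets $W(I)$ are kept unchanged. By \eqref{eq:error} and the continuity of $T_w$ in the ratio, we can choose $\theta>0$, independently of $h$ and $\lambda'$, so small that $z(h)\in I$ and $w\in W(I)$ imply $z(h_w)\in B$. Then $h_w$ satisfies \eqref{eq:close} again.

So we can choose random words $w_1,w_2,\ldots$ by the following rule. Given $w_1,\ldots,w_j$, where $j\ge0$, let $I_j$ be the cell containing $z(h_{w_1\ldots w_j})$, and choose $w_{j+1}$ uniformly from $W(I_j)$. Let $b_n$ be the number of $j\in\{0,\ldots,n-1\}$ for which $I_j$ is poor. Finally, let $X_B(h)$ be the set of points of $\Gamma_h\cap\K_{\lambda'}$ whose coding $\omega$ satisfies $z(h_{\omega|n})\in B$ for infinitely many $n$.

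\begin{lemma}\label{lem:chain}
If $\sum_{n\ge1}(\eta/80)^n\,\mathbf E(M^{b_n})<\infty$, then
\[
\dim_HX_B(h)\ge(1-\ep)\frac{\log N}{L\log(1/\lambda')} .
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the law of the point with coding $w_1w_2\ldots$. The numbers $z(h_{w_1\ldots w_n})$ stay in the bounded set $B$, so this point lies on $\Gamma_h$, and $\mu(X_B(h))=1$. Markov's inequality gives $\mathbf P(b_n\ge\ep n)\le(\eta/80)^n\mathbf E(M^{b_n})$. By the Borel--Cantelli lemma, almost surely $b_n<\ep n$ for all large $n$, and then
\[
\mu(Q_{w_1\ldots w_n})=\prod_{j=0}^{n-1}\frac1{\#W(I_j)}\le N^{-(1-\ep)n}.
\]
Distinct squares of level $nL$ are at least $(1-2\lambda')(\lambda')^{nL}$ apart. So the lower local dimension of $\mu$ is almost everywhere at least the stated number, and the mass distribution principle \cite[Proposition 2.3]{Falconer} applies.
\end{proof}

The following proposition is the main step of the paper.

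\begin{proposition}\label{prop:key}
Let $t\notin\NN_\lambda$, let $B$ be branching for $(\lambda,t)$, and let $\ep\in(0,1)$. There is $\theta>0$ such that every $h\in C^1[0,1]$ with $\|h'-t\|\le\theta$ and $z(h)\in B$ satisfies
\[
\dim_H(\Gamma_h\cap\K_\lambda)\ge s_\lambda-2\ep .
\]
\end{proposition}
\begin{proof}
Use the construction with $\lambda'=\lambda$ and $N=(4\lambda)^L/L$. Fix $L$ so large that $N\ge2$, that \eqref{eq:A} holds, and that
\[
2^{L/m}\ge\frac{8M}{\eta},\qquad\frac{\log N}{L\log(1/\lambda)}\ge s_\lambda-\ep .
\]
Define a probability vector on $\Sigma^L$ by
\[
p_w=\frac1A\sum_{I:\ w\in W(I)}\frac{\chi(I)}{\#W(I)} .
\]
Since $B$ is branching, every cell, poor or not, has $\#W(I)\ge2^{L/m}$. Therefore
\[
p_w\le\delta\cdot\frac8\eta\cdot M2^{-L/m}\le\delta,
\]
and Lemma \ref{lem:tube} applies. Take $\theta$ small enough for that lemma and for the construction.

Every possible outcome $(w_1,\ldots,w_n)$ of the first $n$ random choices occurs in the sum of Lemma \ref{lem:tube}, and it satisfies $\chi(I_{j-1})/\#W(I_{j-1})\le Ap_{w_j}$ for each $j$. Summing over these outcomes, we get
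\[
\mathbf E(M^{b_n})=\sum\prod_{j=1}^n\frac{\chi(I_{j-1})}{\#W(I_{j-1})}\le A^nc_1(2\delta)^n\le c_1\Big(\frac{40}{\eta}\Big)^n .
\]
By Lemma \ref{lem:chain}, the dimension is at least $(1-\ep)(s_\lambda-\ep)\ge s_\lambda-2\ep$.
\end{proof}

Curvature removes both the restriction on $t$ and the loss of $2\ep$.

\begin{proposition}\label{prop:curved}
Let $B$ be branching for $(\lambda,t)$, where $t\in(0,1)$ is arbitrary. There is $\theta>0$ with the following property. If $\lambda'$ and $h\in C^2[0,1]$ satisfy \eqref{eq:close} and $h''$ has no zero, then $\dim_H(\Gamma_h\cap\K_{\lambda'})\ge s_{\lambda'}$.
\end{proposition}
\begin{proof}
Use the construction with $L=m$ and $N=2$. Take $\theta$ so small that, in addition, $B$ is branching for all $(\lambda',t')$ with $|\lambda'-\lambda|\le\theta$ and $|t'-t|\le\theta$. No cell is poor, so Lemma \ref{lem:chain} gives $\dim_HX_B(h)>0$.

The function $h'$ is bi-Lipschitz. By Lemma \ref{lem:null} there is thus a point of $X_B(h)$ at which the slope $t'$ is not in $\NN_{\lambda'}$. Let $\omega$ be its coding. Then $\|h_{\omega|n}'-t'\|\to0$, and $z(h_{\omega|n})\in B$ infinitely often. So for every $\ep$, Proposition \ref{prop:key} for the pair $(\lambda',t')$ applies to some $h_{\omega|n}$. This gives $\dim_H(\Gamma_h\cap\K_{\lambda'})\ge s_{\lambda'}-2\ep$.
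\end{proof}

\section{Intersection with a line or a curved arc}\label{sec:curve}

To use Section \ref{sec:straight} we must find a branching set and show that the curve enters it. We first allow return words of different lengths. Two words are \emph{incomparable} if neither is a prefix of the other.

\begin{lemma}\label{lem:enlarge}
Let $S\subset\R$ be nonempty and compact. Suppose that for each $z\in S$ there are two incomparable words $w$ with $T_wz\in\inte S$. Then $S$ lies in the interior of a branching set.
\end{lemma}
\begin{proof}
Let $S(r)$ be the closed $r$-neighbourhood of $S$. By compactness there are $r>0$ and $\ell\in\N$ such that each point of $S(r)$ is sent into $S$ by two incomparable words of length at most $\ell$. Put
\[
B=\bigcup_{0\le|w|\le\ell}T_w^{-1}\big(S(2^{-|w|}r)\big).
\]
Then $S\subset\inte B$. Each $z\in B$ belongs to a member of this union with $|w|\ge1$, and the first letter of that word sends $z$ into $\inte B$. Moreover, each $z\in B$ is sent into $S$ by two incomparable words of length at most $2\ell$. Prolonging them letter by letter, we obtain two distinct words of length $2\ell$ which send $z$ into $\inte B$.
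\end{proof}

We say that a curve \emph{crosses} a square if it meets its interior. Let
\[
\mathcal I_\lambda=\Big\{t\in(0,1):\ 1-2\lambda<t<\frac{\lambda}{1-2\lambda}\Big\}\supset\mathcal J_\lambda .
\]
The next lemma is a version of the interval-filling argument used in \cite{JKLW,JLX,LSW}. Note that in (ii) only the slopes attained inside the square are restricted to $\mathcal I_\lambda$.

\begin{lemma}\label{lem:cross}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $t\in\mathcal I_\lambda$, then $[-\rho,\rho]$ is recurrent for all $\rho<R$ close enough to $R$. In particular, $\pi_t(\K_\lambda)=[-R,R]$.
\item Let $h\in C^1[0,1]$ with $h'>0$. Suppose that $\Gamma_h$ crosses $[0,1]^2$, and that $h'(x)\in\mathcal I_\lambda$ whenever $0\le h(x)\le1$. Then there is a point of $\Gamma_h\cap\K_\lambda$ whose coding $\omega$ and slope $t$ satisfy
\[
\liminf_{n\to\infty}|z(h_{\omega|n})|<R=\frac{1+t}{1-\lambda}.
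\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consecutive digits differ by $2t$ or $2(1-t)$, and the condition $t\in\mathcal I_\lambda$ is equivalent to $\lambda R>\max\{t,1-t\}$. So for $\rho$ close to $R$ the four intervals $(d_i-\lambda\rho,d_i+\lambda\rho)$ cover $(-\beta-\lambda\rho,\beta+\lambda\rho)$. This interval contains $[-\rho,\rho]$ when $\rho<R$.

(ii) We first find $\omega$ such that $\Gamma_h$ crosses every $Q_{\omega|n}$. For this purpose we may continue $h$ along its tangent lines outside the interval $\{0\le h\le1\}$, and so assume that all values of $h'$ lie in $\mathcal I_\lambda$. On any basic square, $y-h(x)$ is largest at the upper left corner and smallest at the lower right corner. List the first-level squares in the order $(1,0),(0,0),(1,1),(0,1)$. By the mean value theorem, the maximum of $y-h(x)$ on one square exceeds its minimum on the next by
\[
\lambda-(1-2\lambda)t_1,\qquad t_2-(1-2\lambda),\qquad\lambda-(1-2\lambda)t_1,
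\]
respectively, for some $t_1,t_2\in\mathcal I_\lambda$. These numbers are positive. The minimum on the first square is negative and the maximum on the last is positive. Hence the first square with a positive maximum is crossed. Repeating the argument inside that square, we obtain $\omega$.

The point $P$ with coding $\omega$ lies on $\Gamma_h$. An increasing graph through the upper left or lower right corner of a square does not cross it. So the digits of $\omega$ are neither eventually $\beta$ nor eventually $-\beta$. Thus, for infinitely many $n$, the digits in places $n+1$ and $n+2$ are neither both $\beta$ nor both $-\beta$. For these $n$ we have $|\pi_t(\varphi_{\omega|n}^{-1}P)|\le R-2t\lambda$. Now apply \eqref{eq:point} to $h_{\omega|n}$, noting that $\|h'_{\omega|n}-t\|\to0$.
\end{proof}

The upper endpoint of $\mathcal J_\lambda$ already appears in the double covering conditions of \cite{JKLW,LSW}, where the slope is also required to be at least $(1-2\lambda)/\lambda$. We replace that requirement by $t>1-\lambda$, arguing as in the theory of unique expansions \cite{EJK}.

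\begin{lemma}\label{lem:branch}
If $t\in\mathcal J_\lambda$, then every compact subset of $(-R,R)$ is contained in a branching set.
\end{lemma}
\begin{proof}
Put $a=\lambda R$. The two inequalities defining $\mathcal J_\lambda$ are equivalent to
\begin{equation}\label{eq:J}
a-\alpha>\frac{\alpha}{1-\lambda}\qquad\text{and}\qquad\frac{\beta-\alpha-a}{\lambda}<\alpha+a .
\end{equation}
We claim that every $z\in(-R,R)$ is sent into $(-R,R)$ by two distinct words of the same length. Suppose not. The intervals $(d_i-a,d_i+a)$ cover $(-R,R)$, so for each $n$ exactly one $w\in\Sigma^n$ has $|T_wz|<R$. Write $y_n=|T_wz|$ for this word. By symmetry $y_n$ lies in exactly one of the four intervals, which leaves two cases:
\begin{enumerate}[{\rm(a)}]
\item $a-\alpha\le y_n\le\beta-a$ and $y_{n+1}=(y_n-\alpha)/\lambda$;
\item $y_n\ge\alpha+a$ and $y_{n+1}=|y_n-\beta|/\lambda$.
\end{enumerate}
As long as $y_n>\beta$ we have $R-y_{n+1}=(R-y_n)/\lambda$, so $y_n\le\beta$ for some $n$. In both cases, $y_n\le\beta$ implies $y_{n+1}\le(\beta-\alpha-a)/\lambda<\alpha+a$. Hence all later terms fall under (a). But the map in (a) expands distances from its fixed point $\alpha/(1-\lambda)$, which is smaller than $a-\alpha$ by \eqref{eq:J}. So $y_n\to\infty$, a contradiction.

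Every point of $(-R,R)$ can be sent into $[-\beta,\beta]$ by repeating the digit $\beta$ or $-\beta$. Together with the claim, this shows that Lemma \ref{lem:enlarge} applies to $S=[-\rho,\rho]$ for every $\rho\in(\beta,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
In (ii) we take $\NN_\lambda$ as the exceptional set. Both upper bounds come from Lemma \ref{lem:null} and Proposition \ref{prop:upper}.

For (i), take $\omega$ and $t$ from Lemma \ref{lem:cross} (ii). By Lemma \ref{lem:branch}, there is a branching set for $(\lambda,t)$ which contains $z(h_{\omega|n})$ for infinitely many $n$. Proposition \ref{prop:curved} applies to $h_{\omega|n}$ when such an $n$ is large.

For (ii), the line is the graph of a function $h$ with $h'=t$ and $|z(h)|<R$. Apply Lemma \ref{lem:branch} and Proposition \ref{prop:key}, and let $\ep\to0$.
\end{proof}

\section{Intersection with the unit circle}\label{sec:circle}

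As in \cite{LSW}, we magnify the circle near $(0,1)$. For $k\in\N$ let
\[
g_k(u)=g_{k,\lambda}(u)=\lambda^{-2k}\Big(1-\sqrt{1-\lambda^{2k}u^2}\Big),\qquad0\le u\le1 .
\]
Since $\lambda K_\lambda\subset K_\lambda$ and $1-K_\lambda=K_\lambda$, the affine map
\begin{equation}\label{eq:affine}
(u,v)\longmapsto(\lambda^ku,\,1-\lambda^{2k}v)
\end{equation}
sends $\Gamma_{g_k}\cap\K_\lambda$ into $E_\lambda$. The graph of $g_k$ lies on the curve $u^2-2v+\lambda^{2k}v^2=0$, and
\[
g_k(u)\ge\frac{u^2}2,\qquad g_k'(u)=\frac{u}{\sqrt{1-\lambda^{2k}u^2}},\qquad g_k''(u)>0 .
\]
Moreover, $g_k(u)\to u^2/2$ in $C^1[0,1]$ as $k\to\infty$. We treat the three parts of Theorem \ref{thm:circle} in three propositions.

For $\lambda=1/3$ we need three lemmas. They are contained, in other coordinates, in \cite[Section 2]{JLX}, as is the choice of square in Proposition \ref{prop:third}. We give the proofs to keep the paper self-contained.

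\begin{lemma}\label{lem:rational}
The set $E_{1/3}$ contains no rational point with $0<x,y<1$.
\end{lemma}
\begin{proof}
The least common denominator of a rational point of $\mathbb S$ is prime to $3$. So $x$ and $y$ would have purely periodic ternary expansions with digits $0$ and $2$, say with common period $\ell$. Then $x=a/n$ and $y=b/n$, where $n=(3^\ell-1)/2$ and the positive integers $a,b$ have at most $\ell$ ternary digits, all equal to $0$ or $1$. Since $a^2+b^2=n^2\equiv1\pmod3$, we may assume $a\equiv1\pmod3$. The ternary digits of $n-a$ are $0$ or $1$, and $n+a\equiv2\pmod3$. Hence the last nonzero ternary digit of $b^2=(n-a)(n+a)$ is $2$. This is impossible for a square.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $\lambda=1/3$, and let $h\in C^1[0,1]$ satisfy $0.803\le h'\le0.806$. Then every isolated point of $\Gamma_h\cap\K_{1/3}$ is rational.
\end{lemma}
\begin{proof}
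Let $P$ be an isolated point, with coding $\omega$ and slope $t$. Put $e_n=d_{\omega_{n+1}}$ and $\zeta_n=\pi_t(\varphi_{\omega|n}^{-1}P)$. Then $\zeta_{n+1}=3(\zeta_n-e_n)$ and $|\zeta_n-e_n|\le R/3=\beta/2$. We show that $(e_n)$ is eventually periodic, which suffices because the four digits are distinct.

For large $n$ and $i\ne\omega_{n+1}$, the square $Q_{(\omega|n)i}$ contains no point of $\Gamma_h\cap\K_{1/3}$. By Lemma \ref{lem:cross} (ii) it is not crossed. Since $\|h'_{\omega|n}-t\|\to0$, it follows that $|\zeta_n-d_i|\ge\beta/2-0.001$ for all large $n$ and all $i\ne\omega_{n+1}$. Now
\[
\beta/2-\alpha\ge0.7045,\qquad\beta/2\le0.903,\qquad\alpha+\beta/2\ge1.097 .
\]
So, after discarding finitely many indices,
\begin{equation}\label{eq:zones}
e_n=\pm\alpha\ \Rightarrow\ 0.703\le\pm\zeta_n\le0.904,\qquad e_n=\pm\beta\ \Rightarrow\ \pm\zeta_n\ge1.096 .
\end{equation}

Put $c=9\alpha+3\beta\in[7.164,7.182]$. If $e_n=\alpha$, then $\zeta_{n+1}\ge3(0.703-0.197)>1$, so $e_{n+1}=\beta$. Next, $\zeta_{n+2}=9\zeta_n-c\in[-0.855,0.972]$, so $e_{n+2}=\pm\alpha$. By symmetry, a tail of $(e_n)$ is therefore made either of blocks $\pm(\alpha,\beta)$ or of single digits $\pm\beta$.

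In the first case, three consecutive blocks with signs $+,-,-$, starting at place $n$, would give
\[
\zeta_n=\frac{8c+\zeta_{n+4}}{81}\le\frac{8\cdot7.182-0.703}{81}<0.701 .
\]
In the second case, three consecutive digits with these signs would give
\[
\zeta_n=\frac{2\beta}3+\frac{\zeta_{n+2}}9\le1.204-\frac{1.096}9<1.09 .
\]
Both contradict \eqref{eq:zones}. The pattern $-,+,+$ is excluded in the same way. So the signs are eventually constant or eventually alternating.
\end{proof}

\begin{lemma}\label{lem:switch}
Let $\lambda=1/3$, and let $t\in[0.803,0.806]$ be irrational. Then
\[
S=\{z:\ |T_iz|\le R\text{ for at least two letters }i\}
\]
lies in the interior of a branching set.
\end{lemma}
\begin{proof}
The set $S$ is compact and contains $0$. Let $z\in S$. By Lemma \ref{lem:cross} (i), the set $Y=\pi_t^{-1}(z)\cap\K_{1/3}$ has at least two points. The line $\pi_t^{-1}(z)$ contains at most one rational point. By Lemma \ref{lem:isolated}, $Y$ is therefore infinite, and it contains two points which are neither rational nor isolated.

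Let $\omega$ be the coding of one of them. For infinitely many $n$, two of the squares $Q_{(\omega|n)i}$ meet $Y$, so that $|T_iT_{\omega|n}z|\le R$ for two letters $i$. Equality would mean that the line passes through a corner of $Q_{(\omega|n)i}$. But for large $n$ the line has no rational point in $Q_{\omega|n}$. Hence $T_{\omega|n}z\in\inte S$ for infinitely many $n$. The two points thus provide two incomparable words, and Lemma \ref{lem:enlarge} applies.
\end{proof}

\begin{proposition}\label{prop:third}
We have $\dim_HE_\lambda\ge s_\lambda$ for all $\lambda$ in a neighbourhood of $1/3$.
\end{proposition}
\begin{proof}
First let $\lambda=1/3$. Take $w=(101111,011011)$ and $h=(g_1)_w$. Then
\[
Q_w=\Big[\frac{566}{729},\frac{567}{729}\Big]\times\Big[\frac{224}{729},\frac{225}{729}\Big].
\]
At the upper left and lower right corners of $Q_w$, the function $3^{14}(u^2-2v+v^2/9)$ equals $-18621$ and $4249$. So $\Gamma_{g_1}$ crosses $Q_w$. The formula for $g_1'$ gives $0.803<h'<0.806$. By Lemmas \ref{lem:cross}, \ref{lem:rational} and \ref{lem:isolated}, the compact set $\Gamma_h\cap\K_{1/3}$ is nonempty and has no isolated point. It is thus uncountable, and as $h'$ is injective it contains a point with irrational slope $t$.

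Let $\omega$ be the coding of this point. Take $S$ and a branching set $B$ with $S\subset\inte B$ from Lemma \ref{lem:switch}, and take $\theta$ from Proposition \ref{prop:curved}. For infinitely many $n$, two of the squares $Q_{(\omega|n)i}$ meet $\Gamma_h$. Along these $n$, every limit point of $z(h_{\omega|n})$ lies in $S$, by \eqref{eq:point}. So we can fix $n$ with
\[
z(h_{\omega|n})\in\inte B\qquad\text{and}\qquad\|h_{\omega|n}'-t\|<\theta .
\]
With the word $w(\omega|n)$ fixed, these two conditions remain true for $(g_{1,\lambda})_{w(\omega|n)}$ when $\lambda$ is close to $1/3$. Proposition \ref{prop:curved} and \eqref{eq:affine} finish the proof.
\end{proof}

For the remaining parts we need to know how a point of $K_\lambda$ moves with $\lambda$. The point with binary coding $(a_j)$ is
\[
x(\lambda)=(1-\lambda)\sum_{j\ge1}a_j\lambda^{j-1}=a_1+\sum_{j\ge1}(a_{j+1}-a_j)\lambda^j .
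\]
The nonzero coefficients in the last sum alternate in sign, and $j\lambda^{j-1}$ decreases with $j$. Hence
\begin{equation}\label{eq:derivative}
x'(\lambda)\le-(1-2\lambda)\ \text{ if }a_1a_2=10,\qquad x'(\lambda)\ge1-2\lambda\ \text{ if }a_1a_2=01 .
\end{equation}

\begin{proposition}\label{prop:interval}
We have $\dim_HE_\lambda\ge s_\lambda$ for $0.357\le\lambda<1/2$.
\end{proposition}
\begin{proof}
Choose $w$ from the table below, and write $Q_w=[u_-,u_+]\times[v_-,v_+]$ and $\tau=\lambda/(1-\lambda-\lambda^2)$. By \eqref{eq:derivative}, the numbers $u_\pm$ decrease with $\lambda$ and the numbers $v_\pm$ increase. Clearly $\tau$ increases. So each entry follows by evaluation at the endpoints of the range.
\[
\begin{array}{c|c|c|c|c|c|c}
\lambda&w&u_-\le&2v_+\ge&u_+\in&2v_-\le&\tau\ge\\ \hline
{[0.357,0.3675]}&(100,010)&0.643&0.55&[0.682,0.689]&0.465&0.692\\
{[0.3675,0.375]}&(1010,0101)&0.718&0.55&[0.732,0.737]&0.535&0.738\\
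{[0.375,0.5)}&(10,01)&0.625&0.75&[0.750,0.766]&0.500&0.774
\end{array}
\]
In each row $u_-^2<2v_+$ and $u_+^2>2v_-$, so the parabola $v=u^2/2$ crosses $Q_w$. Also $u_-\ge1-\lambda$ and $u_+<\min\{1,\tau\}$. Recall that $g_k'(u)>u$ for $u>0$. Hence, for large $k$, the graph of $(g_k)_w$ crosses $[0,1]^2$ and all its slopes lie in $\mathcal J_\lambda$. Now use Theorem \ref{thm:curve} (i) and \eqref{eq:affine}.
\end{proof}

For part (iii) we only have recurrent sets at our disposal. Integration over $\lambda$ will take the place of Lemma \ref{lem:tube}. Put $w_*=(10,01)$, so that
\[
Q_{w_*}=[1-\lambda,1-\lambda+\lambda^2]\times[\lambda-\lambda^2,\lambda].
\]
By an \emph{arc} for $\lambda$ we mean a function $(g_{k,\lambda})_w$, where $k\in\N$ and $w$ begins with $w_*$.

\begin{lemma}\label{lem:transversal}
Let $k\in\N$, let $w$ begin with $w_*$, and let $1/4<\bar\lambda\le0.36$. Then
\[
\Leb\big\{\lambda\in(1/4,\bar\lambda]:\ |z((g_{k,\lambda})_w)|\le4\big\}\le40\bar\lambda^{|w|}.
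\]
\end{lemma}
\begin{proof}
Let $(u,v)=(u(\lambda),v(\lambda))$ be the lower left corner of $Q_w$, and put
\[
H(\lambda)=u^2-2v+\lambda^{2k}v^2=(g_k(u)-v)\big(2-\lambda^{2k}(g_k(u)+v)\big).
\]
Suppose that $|z((g_k)_w)|\le4$. Then $|(g_k)_w(0)|\le4$, since $0\le g_k'\le2$. This says that $|g_k(u)-v|\le4\lambda^{|w|}$, and so $|H(\lambda)|\le8\bar\lambda^{|w|}$. On the other hand, \eqref{eq:derivative} and $v\le\lambda$ give
\begin{align*}
H'(\lambda)&=2uu'-2v'(1-\lambda^{2k}v)+2k\lambda^{2k-1}v^2\\
&\le-2(1-2\lambda)(1-\lambda^3)+2\lambda^3\le-0.4
\end{align*}
throughout $(1/4,0.36]$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:local}
Let $B$ be recurrent for $(\lambda_*,t_*)$, where $\lambda_*<0.36$, and let $\ep\in(0,1)$. There are $\theta>0$ and a Lebesgue null set $Z$ with the following property. Suppose that $|\lambda-\lambda_*|<\theta$ and $\lambda\notin Z$, and let $h$ be an arc for $\lambda$ with $\|h'-t_*\|\le\theta$ and $z(h)\in B$. Then $\dim_HX_B(h)>0$. If $t_*\notin\NN_{\lambda_*}$, then moreover $\dim_HX_B(h)\ge s_\lambda-2\ep$.
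\end{lemma}
\begin{proof}
Use the construction of Section \ref{sec:straight} at $(\lambda_*,t_*)$, with $\delta=\lambda_*^L$. Take $N=2$ if $t_*\in\NN_{\lambda_*}$, and $N=(4\lambda_*)^L/L$ otherwise. Choose $L$ large, and then $\theta$ small enough for the construction, so that \eqref{eq:A} holds, $\lambda_*+\theta\le0.36$, and $(\lambda_*+\theta)^L\le2\delta$. In the second case we also arrange that $\log N/(L\log(1/\lambda))\ge s_\lambda-\ep$ for $|\lambda-\lambda_*|<\theta$.

There are countably many choices of $k$ and $w$ in the definition of an arc, so we may fix them. Write $h^\lambda=(g_{k,\lambda})_w$. Let $\Lambda$ be the Borel set of $\lambda$ such that $|\lambda-\lambda_*|<\theta$, $\|(h^\lambda)'-t_*\|\le\theta$ and $z(h^\lambda)\in B$. For $\lambda\in\Lambda$, let $\mathbf E_\lambda$ denote expectation for the random words associated with $h^\lambda$.

Fix cells $I_0,\ldots,I_{n-1}$ and words $w_j\in W(I_{j-1})$ for $1\le j\le n$. If they form a possible history for $h^\lambda$, then $z(h^\lambda_{w_1\ldots w_n})\in B\subset[-4,4]$. By Lemma \ref{lem:transversal}, the set of such $\lambda\in\Lambda$ has measure at most $40(2\delta)^n$. Summing over all choices of cells and words gives
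\[
\int_\Lambda\mathbf E_\lambda(M^{b_n})\,d\lambda\le40(2\delta)^n\sum\prod_{j=1}^n\frac{\chi(I_{j-1})}{\#W(I_{j-1})}=40(2\delta A)^n\le40\Big(\frac{40}\eta\Big)^n .
\]
So the series in Lemma \ref{lem:chain} converges for almost every $\lambda\in\Lambda$, and both assertions follow.
\end{proof}

\begin{proposition}\label{prop:ae}
The set $E_\lambda$ is infinite for every $\lambda\in(\lambda_0,1/2)$, and $\dim_HE_\lambda\ge s_\lambda$ for almost every $\lambda\in(\lambda_0,0.36)$.
\end{proposition}
\begin{proof}
Let $\lambda_0<\lambda<1/2$. The parabola $v=u^2/2$ crosses $Q_{w_*}$, because
\[
(1-\lambda)^2<2\lambda\qquad\text{and}\qquad(1-\lambda+\lambda^2)^2\ge9/16>2(\lambda-\lambda^2).
\]
At a point of $\Gamma_{g_k}\cap Q_{w_*}$ we have $1-\lambda\le u\le\sqrt{2\lambda}<1$. The inequality $\sqrt{2\lambda}<\lambda/(1-2\lambda)$ is equivalent to $8\lambda^2-9\lambda+2<0$, which holds since $\lambda>\lambda_0$. Hence Lemma \ref{lem:cross} (ii) applies to $(g_k)_{w_*}$ for all large $k$. By \eqref{eq:affine}, each such $k$ gives a point of $E_\lambda$ with $(1-\lambda)\lambda^k\le x\le\lambda^k$. So $E_\lambda$ is infinite.

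For rational $\rho>0$, let $\mathcal R_\rho$ be the open set of pairs $(\lambda,t)\in(1/4,0.36)\times(0,1)$ for which $[-\rho,\rho]$ is recurrent. Let $\mathcal R_\rho^*$ be its subset on which $t\notin\NN_\lambda$. Given a rational $\ep\in(0,1)$, Lemma \ref{lem:local} assigns to each $(\lambda_*,t_*)\in\mathcal R_\rho$ a null set and an open box $\{|\lambda-\lambda_*|<\theta,\ |t-t_*|<\theta\}$. By Lindel\"of's theorem, countably many of these boxes cover $\mathcal R_\rho$, and countably many boxes with centres in $\mathcal R_\rho^*$ cover $\mathcal R_\rho^*$. Let $Z$ be the union of the corresponding null sets over all $\rho$ and $\ep$.

Fix $\lambda\in(\lambda_0,0.36)\setminus Z$. By the first paragraph and Lemma \ref{lem:cross}, there are a rational $\rho$ and a slope $t$ with $(\lambda,t)\in\mathcal R_\rho$, and there are arcs $h$ with $z(h)\in B=[-\rho,\rho]$ and $\|h'-t\|$ arbitrarily small. Choose such an arc for which $\{\lambda\}\times h'([0,1])$ lies in $\mathcal R_\rho$ and in one of the boxes covering it. Then $\dim_HX_B(h)>0$ by Lemma \ref{lem:local}.

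Since $h'$ is bi-Lipschitz, some point of $X_B(h)$ has slope $t'\notin\NN_\lambda$. Let $\omega$ be its coding. We have $(\lambda,t')\in\mathcal R_\rho^*$, so for each rational $\ep$ this pair lies in one of the chosen boxes with centre in $\mathcal R_\rho^*$. For that box, Lemma \ref{lem:local} applies to the arc $h_{\omega|n}$ when $n$ is large and $z(h_{\omega|n})\in B$. Therefore $\dim_HE_\lambda\ge s_\lambda-2\ep$, and we let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Combine the upper bound of Proposition \ref{prop:upper} with Propositions \ref{prop:third}, \ref{prop:interval} and \ref{prop:ae}.
\end{proof}

\section{Some questions}\label{sec:questions}

Three problems are left open by our arguments.

\begin{question}
Is $\dim_HE_\lambda=s_\lambda$ for every $\lambda\in[1/3,0.357]$? By Proposition \ref{prop:curved}, it would be enough to find for each such $\lambda$ a branching set which a sufficiently small piece of the circle enters. This condition is open in $\lambda$, so a finite computation may settle the question.
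\end{question}

\begin{question}
Is there any $\lambda\in(1/4,1/2)$ with $0<\dim_HE_\lambda<s_\lambda$?
\end{question}

\begin{question}
Is the Hausdorff measure of $\mathbb S\cap(C\times C)$ in dimension $2\log2/\log3-1$ positive? Is it finite?
\end{question}

\end{document}
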